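\documentclass[aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\s}{\varsigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact Macrodynamics of Range-Free Spin Glasses at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that the random sequential Glauber dynamics of the Sherrington--Kirkpatrick spin glass obeys closed deterministic equations on every finite time interval, with errors that vanish as a power of the system size. No ansatz is needed. The result holds at every temperature including zero, for every degree of asymmetry, and for all sub-Gaussian couplings. It gives the exact flow term in the diffusion equation for the joint spin-field distribution, and this term differs from that of the paramagnetic solution of dynamical replica theory.
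\end{abstract}

\maketitle

\section{Introduction}

When many binary units interact through random range-free couplings and are updated one at a time, their collective behaviour is expected to be deterministic and independent of the sample. Sherrington, Coolen and Laughton \cite{SCL,LCS} described this behaviour by a diffusion equation for the joint distribution of spins and local fields. They closed it with two ans\"atze, self-averaging and equipartitioning, and found very good agreement with simulations, many of them at zero temperature. Whether the closure is exact was left open.

In this paper both ans\"atze are dispensed with for the spin glass. We show that (i) the magnetization, the correlation function and the integrated response obey closed equations with a unique solution for all finite times; (ii) the microscopic dynamics follows that solution, with an error bound that is uniform in the temperature down to zero, and the solution depends on the couplings only through their first two moments; and (iii) the diffusion equation holds with an explicit flow term, which the paramagnetic replica solution fails to reproduce at arbitrarily short times.

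\section{The problem}

Consider $N$ spins $\sigma_i=\pm1$ with local fields
\begin{equation}
h_i=\theta+\frac{J_0}{N}\sum_{j\ne i}\sigma_j+\frac1{\sqrt N}\sum_{j\neq i}z_{ij}\sigma_j .
\label{field}
\end{equation}
The disorder strength $J$ has been scaled to one. The pairs $(z_{ij},z_{ji})$, $i<j$, are independent and have a common law that does not depend on $N$. Their components are sub-Gaussian, with
\begin{equation}
\E z_{ij}=0,\qquad \E z_{ij}^2=1,\qquad \E z_{ij}z_{ji}=\eta\in[-1,1].
\end{equation}
The Sherrington--Kirkpatrick (SK) model \cite{SK} and its $\pm J$ version have $\eta=1$. The antisymmetric model of \cite{SCL} has $\eta=-1$.

Each site is updated at the points of its own rate-one Poisson process, and then takes the value $\s$ with probability $p(\s h_i)$, where
\begin{equation}
p(h)=\tfrac12[1+\tanh\beta h],\qquad 0\le\beta\le\infty .
\end{equation}
For $\beta=\infty$ read $\tanh\beta h={\rm sgn}\,h$. The initial spins are independent of each other and of everything else, with mean $m_0\in[-1,1]$.

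The observables of interest are
\begin{equation}
m^N(t)=\frac1N\sum_i\sigma_i(t),\quad
C^N(t,u)=\frac1N\sum_i\sigma_i(t)\sigma_i(u),\quad
\langle f\rangle^N_t=\frac1N\sum_i f(\sigma_i(t),h_i(t)).
\end{equation}
The last is an average over the spin-field distribution. For its limit $D_t$, Ref.~\cite{SCL} proposes
\begin{align}
\partial_tD_t(\s,h)={}&p(\s h)D_t(-\s,h)-p(-\s h)D_t(\s,h)\nonumber\\
&+\partial_h\Big\{D_t\big[h-\theta-J_0\langle\tanh\beta H\rangle_{D_t}\big]+\mathcal A_t(\s,h)+[1-\alpha(t)]\,\partial_hD_t\Big\},
\label{diffusion}
\end{align}
where $\alpha(t)=\langle\sigma\tanh\beta H\rangle_{D_t}$. The flow term $\mathcal A_t$ is evaluated there by giving equal weight to all microstates with the same $D_t$.

We fix a time horizon $T<\infty$. The letters $A,c$ denote positive constants which may change from line to line. They may depend on $T$, $J_0$, $\theta$ and the law of the couplings, but not on $N$ or $\beta$. An event has \emph{overwhelming probability} if its complement has probability $O(N^{-k})$ for every $k$. For matrices and kernels, $X\succeq X'$ means that $X-X'$ is positive semi-definite.

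Three standard facts are used repeatedly.
\begin{enumerate}
\item The operator norm satisfies $\|z\|\le A\sqrt N$ with overwhelming probability (\cite{Ver}, Theorem 4.4.5, applied to the two triangular parts of $z$).
\item Hoeffding's inequality (\cite{Ver}, Theorem 2.6.2). Let the $X_i$ be independent, with $|X_i|$ bounded either by $b_i$ or by the modulus of a centred Gaussian of variance $b_i^2$. Then $\Prob(|\sum_i(X_i-\E X_i)|>x)\le2\exp(-cx^2/\sum_ib_i^2)$.
\item Mecke's formula (\cite{LP}, Theorem 4.1). The mean of a sum over the points of a rate-one Poisson process is the integral over $v$ of the mean of the summand with a point inserted at $v$.
\end{enumerate}

\section{Specific systems and the closed equations}

For range-free systems one expects a typical spin to feel a Gaussian field together with a retarded reaction to its own past. This picture is due to Sompolinsky and Zippelius \cite{SZ} for soft spins. For Ising spins it was developed by Sommers \cite{Som}, by Crisanti and Sompolinsky \cite{CS} for $\eta=0$, and by Eissfeller and Opper \cite{EO} for parallel updating. Szamel \cite{Sza} has recently given a cavity derivation for equilibrium Glauber dynamics, sketched its form after a quench, and noted that its ingredients are unproved for this dynamics. The general form of the equations below is therefore not new.

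Rigorous work began with the path-space large deviations of Ben Arous and Guionnet \cite{BAG} for Langevin dynamics. Grunwald \cite{Gru} carried that method over to Glauber dynamics, obtaining large-deviation bounds and limiting equations for Gaussian couplings at non-zero temperature. The closest recent result is that of Dandi, Gamarnik, Pernice and Zdeborov\'a \cite{DGPZ}. It includes zero temperature, for symmetric Gaussian couplings, but concerns a scan in which blocks of $\delta N$ spins are updated in parallel, with $\delta\to0$ taken after $N\to\infty$. Agreement with single-spin updating is conjectured there, and random sequential updating is deferred to later work. An autonomous flow for the spin-field distribution was put forward by MacLaurin \cite{Mac}; its range of validity is questioned in \cite{DGPZ}. Independence of the coupling law is known for various diffusions \cite{DLZ,DG,AH}. It has also been announced for heat-bath autocorrelations at the critical point, on the different time scale $N^{2/3}$ \cite{OAI}. To our knowledge no limit theorem has been available for true single-spin updating at zero temperature, nor for its finite-time behaviour with non-Gaussian couplings.

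We take as order parameters a triple $\Omega=(m(t),C(t,u),\chi(t,u))$ of bounded Borel functions, with $t,u\in[0,T]$. Call $\Omega$ \emph{$c$-admissible} if $\chi(t,u)=0$ for $u\ge t$, $C$ is symmetric, and
\begin{equation}
C\succeq cB,\qquad B(t,u)=1+\min(t,u).
\end{equation}
Call it admissible if this holds for some $c>0$.

An admissible triple drives a single spin as follows. Draw, independently, an initial spin $\sigma(0)$ of mean $m_0$, rate-one Poisson times $t_1<\dots<t_n$ in $[0,T]$, and a centred Gaussian field $\phi$ with covariance $C$. At time $t_a$ the spin takes the value $\s$ with probability $p(\s h(t_a))$, where
\begin{equation}
h(t)=\theta+J_0m(t)+\phi(t)+\eta\int\chi(t,u)\,d\sigma(u).
\label{eff}
\end{equation}
Here and below $\int\chi(t,u)\,d\sigma(u)=\chi(t,0)\sigma(0)+\sum_a\chi(t,t_a)[\sigma(t_a)-\sigma(t_a^-)]$. Only the values $\phi_a=\phi(t_a)$ are needed to generate the spin. Put
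\begin{equation}
K_{ab}=C(t_a,t_b),\qquad y=K^{-1}\phi,\qquad Y(u)=\sum_{a:\,t_a>u}y_a .
\end{equation}
The closed equations are
\begin{equation}
m(t)=\E\,\sigma(t),\qquad C(t,u)=\E\,\sigma(t)\sigma(u),\qquad \chi(t,u)=\E\,\sigma(t)Y(u),
\label{closed}
\end{equation}
which we abbreviate as $\Omega=\F(\Omega)$. By Gaussian integration by parts, as in \cite{EO}, $\chi(t,u)$ is the response of the spin to a field switched on at time $u$. No derivative of $p$ appears, so the equations make sense at $\beta=\infty$.

\begin{theorem}\label{main}
For every $T<\infty$, $\beta\in[0,\infty]$ and $\eta\in[-1,1]$, equations (\ref{closed}) have exactly one admissible solution. There is an exponent $\nu>0$, independent of $\beta$, with the following property. If $f(\s,h)$ and its first three $h$-derivatives are bounded, then with overwhelming probability
\begin{equation}
\sup_{t,u\le T}\Big\{|m^N(t)-m(t)|+|C^N(t,u)-C(t,u)|+\big|\langle f\rangle^N_t-\E f(\sigma(t),h(t))\big|\Big\}\le N^{-\nu}.
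\label{rate}
\end{equation}
\end{theorem}

The probability refers to the couplings, the initial state and the dynamics together. Thus self-averaging holds in a single run on a single sample, and $D_t$ is the law of $(\sigma(t),h(t))$.

A direct comparison of two microscopic trajectories is of no use in proving this. If a fraction $d$ of the spins differ, the fields differ by order $\sqrt d$, and the inequality $\dot d\le A\sqrt d$ does not keep $d$ small. We work instead with the probabilities of whole histories. Section \ref{one} shows that approximate solutions of (\ref{closed}) are close to one another. Section \ref{many} shows that the $N$-spin system generates an approximate solution.

\section{The simple part of the theory: one spin}\label{one}

In this section all triples are $c$-admissible, and $A$ may depend on $c$. Along with $\F$ we follow, for a fixed $f$ with $|f|\le1$,
\begin{equation}
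I_\Omega(t)=\E\sum_{t_a\le t}f(\sigma(t_a^-),h(t_a)).
\end{equation}

Put $t_0=-1$ and $g_a=t_a-t_{a-1}$. Let $g(u)$ be the gap $g_a$ for which $t_{a-1}\le u<t_a$, with $g(u)=\infty$ if there is none. The kernel $B$ is the covariance of a Brownian motion begun at time $-1$. Hence the matrix $B(t_a,t_b)$ and its inverse have the quadratic forms
\begin{equation}
\sum_ag_a\Big(\sum_{b\ge a}w_b\Big)^2\qquad\text{and}\qquad\sum_a\frac{(w_a-w_{a-1})^2}{g_a}\quad(w_0=0).
\label{forms}
\end{equation}
We need four elementary properties.

(a) Given the update times, $y$ is Gaussian with covariance $K^{-1}$. So $Y(u)$ has variance at most $1/(c\,g(u))$, and
\begin{equation}
\E\,Y(u)^2\le\frac1c\Big[1+\int_0^u\!dv\int_u^T\!\frac{dv'}{v'-v}\Big]\le A .
\label{Y2}
\end{equation}

(b) Given the update times and $\phi_1,\dots,\phi_b$, Gaussian regression shows that the mean of $K^{-1}\phi$ is the same expression formed from the first $b$ updates alone, followed by zeros. Thus updates after $t$ may be discarded in $\E\,\sigma(t)Y(u)$. In particular this quantity vanishes for $u\ge t$.

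(c) Both $\sigma$ and $Y$ are constant between updates. By (\ref{Y2}) and the Cauchy--Schwarz inequality, $\F(\Omega)$ is H\"older continuous with exponent $\frac12$ and constant $A$. So is $I_\Omega$.

(d) Replacing $p$ by another update rule $\tilde p$ with $\int|\tilde p-p|\,dh\le\eps$ changes $\F(\Omega)$ and $I_\Omega$ by at most $A\sqrt\eps$. To see this, run both rules with the same random inputs. Given the past, $h(t_a)$ is Gaussian with variance at least $cg_a$. The two spins therefore separate with probability at most $A\eps\,\E\sum_ag_a^{-1/2}\le A\eps$, and Cauchy--Schwarz applies again.

Write $\|\cdot\|_t$ for the supremum over all components and all time arguments up to $t$.

\begin{lemma}\label{stab}
On $c$-admissible triples $\F$ is continuous in $\|\cdot\|_T$. Moreover there is $\nu_0>0$ such that, for all small $\eps$, the bounds $\|\F(\Omega)-\Omega\|_T\le\eps$ and $\|\F(\Omega')-\Omega'\|_T\le\eps$ imply
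\[
\|\Omega-\Omega'\|_T+\|I_\Omega-I_{\Omega'}\|_T\le\eps^{\nu_0}.
\]
\end{lemma}

\emph{Proof.} Let $\Delta(t)=\|\Omega-\Omega'\|_t$. We first show that, for any two $c$-admissible triples and $0<\rho<\frac12$,
\begin{equation}
\|\F(\Omega)-\F(\Omega')\|_t+\|I_\Omega-I_{\Omega'}\|_t\le A\sqrt\rho+A\int_0^t\Big[\log\frac1\rho+\frac1{\sqrt{t-v}}\Big]\Delta(v)\,dv .
\label{volterra}
\end{equation}
The right side is non-decreasing in $t$, so it is enough to treat quantities whose later time argument is $t$.

Condition on $\sigma(0)$ and on the updates $t_1,\dots,t_n$ up to $t$. If $n=0$ there is no difference. Let $g_*=\min_ag_a$. The event $g_*<\rho$ has probability at most $T\rho$, and by (\ref{Y2}) and Cauchy--Schwarz it contributes at most $A\sqrt\rho$.

Let $s_a=\sigma(t_a)$ and $h_a=h(t_a)$, and let $\bar h_a(s)$ be the right side of (\ref{eff}) at $t_a$ without $\phi$. Write $\Nn_K$ for the centred Gaussian density with covariance $K$. Each conditional mean to be compared has the form
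\begin{equation}
\sum_{s\in\{\pm1\}^n}\int dh\;G(s,h)\prod_ap(s_ah_a)\;\mathcal D\,\Nn_K(h-\bar h(s)),\qquad |G|\le n+1 .
\label{rep}
\end{equation}
Here $\mathcal D=1$, except for the response, where $\mathcal D=-\sum_{t_a>u}\partial_a$. The triple enters only through $K$ and $\bar h$.

Interpolate linearly between the two pairs $(K,\bar h)$; this preserves the lower bound on $K$. The derivative of the Gaussian density along the interpolation is obtained by applying
\[
-\sum_a(\bar h'_a-\bar h_a)\partial_a+\tfrac12\sum_{ab}(K'_{ab}-K_{ab})\partial_a\partial_b ,
\]
whose coefficients are at most $A(n+1)\Delta(t_n)$. A change to standard Gaussian variables gives, for $r\le3$ and any vectors $w^1,\dots,w^r$,
\[
\int\big|(w^1\cdot\nabla)\cdots(w^r\cdot\nabla)\Nn_K\big|\le A\prod_j(w^j\cdot K^{-1}w^j)^{1/2}.
\]
By (\ref{forms}), each $\partial_a$ costs a factor $Ag_*^{-1/2}$ and $\sum_{t_a>u}\partial_a$ costs $Ag(u)^{-1/2}$. The two values of (\ref{rep}) thus differ by at most
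\begin{equation}
A^n\,\Delta(t_n)\sum_a\frac1{g_a}\Big[1+\sum_bg_b^{-1/2}\,\one\{t_{b-1}\le u<t_b\}\Big].
\label{gaps}
\end{equation}

We integrate (\ref{gaps}) over ordered times with $g_*\ge\rho$, holding $t_n=v$ fixed. The Poisson density is at most one, and $g_1\ge1$ causes no singularity. In terms where the two singular factors involve different gaps, $g_a^{-1}$ integrates to at most $A\log(1/\rho)$ and $g_b^{-1/2}$, if present, to at most $A$. In the terms $a=b\ge2$,
\[
\int_{t_{b-1}\le u}(t_b-t_{b-1})^{-3/2}\,dt_{b-1}\le2(t_b-u)^{-1/2}.
\]
This is integrable in $t_b$ if $b<n$, and equals $2(v-u)^{-1/2}$ if $b=n$. In every case the remaining $j\ge n-3$ variables range over a volume at most $T^j/j!$, so the sum over $n,a,b$ converges. Finally, since $\Delta$ is non-decreasing,
\[
\int_u^t\Delta(v)(v-u)^{-1/2}dv\le\int_u^t\Delta(v)(t-v)^{-1/2}dv .
\]
This proves (\ref{volterra}). The choice $\rho=\Delta(T)^2$ gives the continuity of $\F$.

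Now let both triples solve (\ref{closed}) to within $\eps$, so that $\Delta(0)\le2\eps$. Suppose $\Delta(t')\le d$, where $d\ge2\eps$ is small. Taking $\rho=d^2$ gives, for $t\ge t'$,
\[
\Delta(t)\le Ad\log\frac1d+A\int_{t'}^t\Big[\log\frac1d+\frac1{\sqrt{t-v}}\Big]\Delta(v)\,dv .
\]
Use the supremum norm with weight $e^{-\lambda(t-t')}$, where $\lambda=4A\log(1/d)$. The integral operator then has norm at most $\frac14+A\sqrt{\pi/\lambda}\le\frac12$. Hence
\[
\Delta(t)\le2Ad^{\,1-4A(t-t')}\log(1/d)\le\sqrt d\qquad\text{for } t-t'\le1/(16A).
\]
After $\lceil16AT\rceil$ such steps, $\Delta(T)$ is bounded by a positive power of $\eps$. One more use of (\ref{volterra}) bounds $I_\Omega-I_{\Omega'}$. \done

\section{The full theory: $N$ spins}\label{many}

We use the scales
\begin{equation}
\delta=T/\lceil N^{1/4}\rceil,\qquad \ell=N^{-1/12},\qquad\gamma=N^{-1/25},\qquad\eps=N^{-1/60},\qquad L=\log N .
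\end{equation}
Throughout, $N$ is large, and $X\lesssim X'$ means $X\le AL^AX'$. The grid $\G=\{0,\delta,\dots,T\}$ divides time into cells. We write $\lfloor t\rfloor$ and $\lceil t\rceil$ for a time $t$ rounded down and up to $\G$. The grid is a device of the proof; the dynamics under study is unchanged.

Label all updates in time order by $k=1,\dots,M$. Update $k$ occurs at site $i_k$ and time $t_k$, and almost surely $t_k\notin\G$. Let $g_k$ be the gap that precedes it at its own site, as in Section \ref{one}. The initial spins and update times are called the \emph{data}. By Poisson tail bounds and Hoeffding's inequality, the following hold with overwhelming probability.
\begin{itemize}
\item[(D1)] No site has more than $L$ updates, no cell has more than $2N\delta$ updates, and $\sum_k(g_k+\delta)^{-1}\lesssim N$.
\item[(D2)] At least $cN$ sites are never updated. Every cell contains at least $cN\delta$ updates of sites that are updated exactly once.
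\end{itemize}
(For the sum in (D1), one site contributes at most $AL$ on average, and at most $L/\delta$ if it has at most $L$ updates.) We assume (D1) and (D2) whenever we condition on the data.

By an affine change we may suppose that $\frac14\le f\le\frac34$ and that its first three derivatives are bounded by one. To keep a record of the fields, attach to update $k$ a mark $e_k$, equal to $1$ with probability $f(\sigma_{i_k}(t_k^-),h_{i_k}(t_k))$ and to $0$ otherwise. The marks do not affect the dynamics. A \emph{history} is a list $(s,e)$ of outcomes $s_k=\sigma_{i_k}(t_k)$ and marks. Together with the data it fixes all spin paths.

\subsection{Spins keep flipping}

Call a history \emph{active} if every cell contains at least $c_0N\delta$ flips of sites that are updated exactly once.

\begin{lemma}\label{active}
For some $c_0>0$ independent of $\beta$, the history is active with overwhelming probability.
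\end{lemma}

\emph{Proof.} Let $U$ be the set of sites with at most one update. Condition on the initial spins, on $U$, on the update times outside $U$, and on the set of times at which members of $U$ are updated. This determines whether (D2) holds, and we suppose that it does. At the $r$th of these times, the updated site is uniform in the set $U_r$ of members of $U$ not yet updated, and $|U_r|\ge cN$.

Condition further on the dynamics before this time and on all couplings with at least one end outside $U_r$. These conditionings increase with $r$. The couplings inside $U_r$ have not yet been used, so they retain their original law. For $i\in U_r$,
\[
h_i=h_i^{\rm out}+N^{-1/2}\sum_{j\in U_r\setminus\{i\}}z_{ij}\sigma_j(0),
\]
where $h_i^{\rm out}$ is known.

Suppose that $\sum_{i\in U_r}(h_i^{\rm out})^2\le AN$. Then at least half of the sites in $U_r$ have $|h_i^{\rm out}|$ bounded by a constant. For each of them the Berry--Esseen theorem gives $\sigma_i(0)h_i<0$ with probability at least $c$, and in that case an update flips the spin with probability at least $\frac12$.

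Count step $r$ as a success if the spin flips or if the bound on $h^{\rm out}$ fails. Each step succeeds with conditional probability at least $c$. By Azuma's inequality every cell has $c_0N\delta$ successes with overwhelming probability. When $\|z\|\le A\sqrt N$, the bound on $h^{\rm out}$ (with a suitable constant) never fails. \done

\subsection{The covariance of the fields}

For any list of outcomes $s$ define
\begin{equation}
m_s(t)=m^N(\lfloor t\rfloor),\qquad C_s(t,u)=C^N(\lfloor t\rfloor,\lfloor u\rfloor)+R(t,u)+\delta\,\one\{t=u\}.
\label{Cs}
\end{equation}
Here $R(t,u)=\one\{\lfloor t\rfloor=\lfloor u\rfloor\}(\min(t,u)-\lfloor t\rfloor)$ is the covariance of the Brownian increments since the last grid point. Define the $M\times M$ matrices
\begin{gather}
K_{kl}=\one\{i_k=i_l\}C_s(t_k,t_l),\qquad W_{kl}=\sigma_{i_l}(\lfloor t_k\rfloor)\,\sigma_{i_k}(\lfloor t_l\rfloor),\qquad\Gamma=K+\frac\eta NW,\\
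\mathsf B_{kl}=\one\{i_k=i_l\}B(t_k,t_l)+\delta\,\one\{k=l\}.\nonumber
\end{gather}
Up to small corrections, $\Gamma$ is the covariance of the fields along the prescribed paths. The next lemma shows that it does not degenerate, even for $\eta=\pm1$.

\begin{lemma}\label{cov}
Always $\Gamma\succeq\delta$. For an active history, $C_s\succeq c\,(B+\delta\,\one\{t=u\})$ and $\Gamma\succeq c\,\mathsf B$. Moreover
\begin{equation}
w\cdot\mathsf B^{-1}w\lesssim N\qquad\text{whenever }\max_k|w_k|\le1 ,
\label{inverse}
\end{equation}
so that for active histories the same bound holds with $\Gamma$ or $K$ in place of $\mathsf B$.
\end{lemma}

\emph{Proof.} For $y\in\mathbb R^M$ put
\[
X_{ij}=\sum_{k:\,i_k=i}y_k\sigma_j(\lfloor t_k\rfloor),\qquad Y_i(v)=\sum_{k:\,i_k=i,\ t_k\ge v}y_k\quad(v\in\G).
\]
Then $y\cdot\Gamma y$ is the sum of $\delta|y|^2$, the non-negative contribution of $R$, and
\[
q=\frac1N\sum_{ij}(X_{ij}^2+\eta X_{ij}X_{ji})\ge\frac1{2N}\sum_{ij}(X_{ij}+\eta X_{ji})^2\ge0 .
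\]

If $j$ is never updated, then $X_{ji}=0$ and $X_{ij}=\sigma_j(0)Y_i(0)$. By (D2), $\sum_iY_i(0)^2\le Aq$.

Next let $j$ have a single update, which is a flip in the cell ending at $v$. Then $X_{ij}=\sigma_j(0)[Y_i(0)-2Y_i(v)]$ and $|X_{ji}|=|Y_j(0)|$, so
\[
4Y_i(v)^2\le3\big[(X_{ij}+\eta X_{ji})^2+Y_i(0)^2+Y_j(0)^2\big].
\]
Summing over all $i$ and all such $j$ gives, for an active history,
\[
\sum_{k,l:\,i_k=i_l}y_ky_lB(\lfloor t_k\rfloor,\lfloor t_l\rfloor)=\sum_i\Big[Y_i(0)^2+\delta\sum_{0<v\in\G}Y_i(v)^2\Big]\le Aq .
\]
Splitting Brownian motion into its value at the last grid point and the subsequent increment shows that $2B(\lfloor\cdot\rfloor,\lfloor\cdot\rfloor)+2R\succeq B$. Hence $\Gamma\succeq c\,\mathsf B$. The bound on $C_s$ is the same computation for a single index $i$ carrying an arbitrary finite set of times, with the terms $X_{ji}$ omitted.

For (\ref{inverse}), consider one site with $n\le L$ updates, and let $Y_a=\sum_{b\ge a}y_b$. Since $\sum_aY_a^2\le L^2|y|^2$, its block of $\mathsf B$ has quadratic form at least $\sum_a(g_a+\delta/L^2)Y_a^2$. Also $w\cdot y=\sum_a(w_a-w_{a-1})Y_a$. Therefore
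\[
w\cdot\mathsf B^{-1}w=\sup_y\,(2w\cdot y-y\cdot\mathsf By)\le4L^2\sum_k(g_k+\delta)^{-1}\lesssim N .
\]
\done

\subsection{Reduction to Gaussian fields and a smooth rule}

Choose a positive function $\bar p$ with
\begin{equation}
p\le\bar p\le1,\qquad\int(\bar p-p)\,dh\le A\ell,\qquad|(\log\bar p)^{(r)}|\le A\ell^{-r}\quad(r=1,2,3).
\label{envelope}
\end{equation}
For $\beta\le1/\ell$ take $\bar p=p$. Otherwise take $\bar p(h)=e^{-\psi(h/\ell)}$, where $\psi$ is a fixed smooth function with $0\le\psi(x)\le|x|$, $\psi=0$ on $[0,\infty)$, and $\psi(x)=|x|-1$ for $x\le-2$. Put
\[
Z(h)=\bar p(h)+\bar p(-h),\qquad\tilde p=\bar p/Z .
\]
Then $1\le Z\le2$, and both $\int(Z^2-1)$ and $\int|\tilde p-p|$ are at most $A\ell$.

Let $f_k(h)$ be $f(\sigma_{i_k}(t_k^-),h)$ if $e_k=1$, and one minus this if $e_k=0$. Given the data, define a law $\tilde\Prob$ for $(s,e,x)$, with $x\in\mathbb R^M$, by the density
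\begin{equation}
\Nn_\Gamma(x)\prod_k\tilde p(s_kh_k)f_k(h_k),\qquad h_k=\theta+J_0m_s(t_k)+x_k .
\label{aux}
\end{equation}
Although $\Gamma$ depends on $s$, this density is normalized. Indeed, the leading $k\times k$ block of $\Gamma$ depends only on $s_1,\dots,s_{k-1}$. So (\ref{aux}) is generated by drawing $x_k$ from its conditional Gaussian law, then drawing $s_k$ and $e_k$, for $k=1,2,\dots$ in turn. Write $\Gamma=\Lambda\Lambda^{\sf T}$ for the Cholesky factorization. In this construction each component of $\zeta=\Lambda^{-1}x$ is a standard Gaussian independent of the past.

\begin{lemma}\label{transfer}
Let $\Prob$ be the law of the true history given the data, averaged over the couplings. For every set $\mathcal E$ of active histories,
\[
\Prob(\mathcal E)\le\exp\big(N^{11/12+o(1)}\big)\,\tilde\Prob(\mathcal E)^{1/2}.
\]
\end{lemma}

The idea of comparing disorder-averaged path laws at a sub-exponential cost is that of Dembo, Lubetzky and Zeitouni \cite{DLZ}, who used it for asymmetric Langevin dynamics.

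\emph{Proof.} Fix a history. The fields (\ref{field}) at the $M$ updates are then affine functions of $z$. The probability of the history is at most $\E\Phi$, where $\Phi=\prod_k\bar p(s_kh_k)f_k(h_k)$ is evaluated at these fields.

First replace the pairs $\xi=(z_{ij},z_{ji})$, one at a time, by Gaussian pairs with the same covariance (Lindeberg's method). A pair enters at most $2L$ fields, with coefficients $\pm N^{-1/2}$. With the other couplings fixed, the $r$th derivatives of $\log\Phi(\xi)$ are therefore at most $A\lambda^r$ for $r\le3$, where $\lambda=L/(\ell\sqrt N)$. It follows that
\[
|\nabla^3\Phi(\xi)|\le A\lambda^3e^{A\lambda|\xi|}\Phi(0),\qquad\E_\xi\Phi\ge e^{-A\lambda}\Phi(0).
\]
Expanding to second order about $\xi=0$ shows that one replacement changes $\E\Phi$ by a factor $1+O(\lambda^3)$. All the replacements together change $\log\E\Phi$ by at most $AN^2\lambda^3\lesssim N^{3/4}$.

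The fields are now Gaussian. Their means are within $A\delta$ of $\theta+J_0m_s(t_k)$, and their covariance is
\[
\Gamma^0_{kl}=\frac1N\sum_{j\ne i_k}\sigma_j(t_k^-)\sigma_j(t_l^-)\quad(i_k=i_l),\qquad
\Gamma^0_{kl}=\frac\eta N\sigma_{i_l}(t_k^-)\sigma_{i_k}(t_l^-)\quad(i_k\ne i_l).
\]
There are at most $ML$ entries of the first kind, each within $A\delta$ of $\Gamma_{kl}$. An entry of the second kind differs from $\Gamma_{kl}$ only if $i_l$ is updated in the cell of $t_k$, or $i_k$ in the cell of $t_l$. This happens for at most $4MN\delta L$ entries, and the difference is at most $2/N$. Since $M\le2NT$, we have $\sum_{kl}|\Gamma^0_{kl}-\Gamma_{kl}|\lesssim N\delta$.

Now interpolate the mean and the covariance linearly. Because $|\partial_k\Phi|\le A\ell^{-1}\Phi$ and $|\partial_k\partial_l\Phi|\le A\ell^{-2}\Phi$, the derivative of $\log\E\Phi$ along the interpolation has modulus $\lesssim N\delta\ell^{-2}\lesssim N^{11/12}$. Summing over the histories in $\mathcal E$ gives
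\[
\Prob(\mathcal E)\le\exp\big(N^{11/12+o(1)}\big)\,\tilde\E\Big[\one_{\mathcal E}\prod_kZ(h_k)\Big].
\]

Under $\tilde\Prob$ the variance of $h_k$ given the past is $\Lambda_{kk}^2$, which is itself determined by the past. It is the minimum of $y\cdot\Gamma y$ over vectors with $y_k=1$ and $y_l=0$ for $l>k$. By Lemma \ref{cov} and (\ref{forms}), it is at least $c(g_k+\delta)$ on active histories. Successive conditioning gives
\[
\tilde\E\prod_kZ(h_k)^2\,\one\{\Lambda_{kk}^2\ge c(g_k+\delta)\}\le\prod_k\Big[1+\frac{A\ell}{\sqrt{g_k+\delta}}\Big]\le\exp\big(N^{11/12+o(1)}\big).
\]
The Cauchy--Schwarz inequality completes the proof. \done

\subsection{Causality and factorization over sites}

Under $\tilde\Prob$ put $y=\Gamma^{-1}x$, and form $Y_i(v)$ from this vector as in Lemma \ref{cov}. The empirical response is
\begin{equation}
\bar\chi(t,u)=\frac1N\sum_j\sigma_j(\lfloor t\rfloor)\,Y_j(\lceil u\rceil).
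\end{equation}
Since $\sigma_i(\lfloor t_l\rfloor)=\int\one\{\lceil u\rceil\le t_l\}\,d\sigma_i(u)$, the equation $x=\Gamma y$ reads
\begin{equation}
x_k=(Ky)_k+\eta\int\bar\chi(t_k,u)\,d\sigma_{i_k}(u).
\label{exact}
\end{equation}
This exact identity has the form of (\ref{eff}), except that $\bar\chi$ need not vanish for $u\ge t$. We now show that it nearly does.

Let $\mathcal C$ be the event that $x\cdot\Gamma^{-1}x\le AN$ and that
\begin{equation}
\Big|\sum_{l:\,t_l>v}\sigma_{i_l}(v)\,b(\lfloor t_l\rfloor)\,y_l\Big|\le N\gamma\qquad\text{for all }v\in\G\text{ and all }b:\G\to[-1,1].
\label{causal}
\end{equation}
The first condition fails with probability at most $e^{-N}$, since $x\cdot\Gamma^{-1}x=|\zeta|^2$.

For fixed $v$ and $b$, the sum in (\ref{causal}) has the form $w\cdot y=\sum_k(\Lambda^{-1}w)_k\zeta_k$, where $w_l$ is determined by the outcomes before update $l$. Since $\Lambda$ is lower triangular, $(\Lambda^{-1}w)_k$ is determined by the outcomes before update $k$. The sum is thus a martingale with conditionally Gaussian increments. Its total conditional variance is $w\cdot\Gamma^{-1}w$, which is $\lesssim N$ on active histories. The probability that such a martingale exceeds $N\gamma$ in modulus while its total conditional variance is at most $V$ is at most $2e^{-N^2\gamma^2/2V}$. By linearity only the $2^{|\G|}$ functions $b$ with values $\pm1$ need be considered. Hence
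\begin{equation}
\tilde\Prob(\text{active, not }\mathcal C)\le\exp\big(-N^{23/25-o(1)}\big).
\label{notC}
\end{equation}

Suppose now that the history is active and $\mathcal C$ holds. Taking $w_k={\rm sgn}\,y_k$ in Lemma \ref{cov} gives
\begin{equation}
\sum_k|y_k|\le(w\cdot\Gamma^{-1}w)^{1/2}(y\cdot\Gamma y)^{1/2}\lesssim N .
\label{l1}
\end{equation}
So $|\bar\chi|\lesssim1$, and by (\ref{causal}) $|\bar\chi(t,u)|\le\gamma$ for $u\ge t$. Let $\chi_N(t,u)$ be zero for $u\ge t$, and otherwise $\bar\chi(t,u)$ rounded to a multiple of $1/N$. Put
\[
\Omega_N=(m_s,C_s,\chi_N).
\]
This triple is specified by tables indexed by $\G$ and $\G^2$, with entries in $N^{-1}\mathbb Z\cap[-N,N]$. Let $\mathcal L$ be the list of all triples built in the same way from such tables whose second component obeys the lower bound of Lemma \ref{cov}. The list does not depend on the data, its members are $c$-admissible, and
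\begin{equation}
|\mathcal L|\le\exp\big(N^{1/2+o(1)}\big).
\label{list}
\end{equation}

For $\Omega\in\mathcal L$, let $\mathbb Q_\Omega$ be the law, given the data, of $N$ \emph{independent} single-spin processes driven by $\Omega$, with rule $\tilde p$ and with marks. We regard it as a law for $(s,e,x)$ by putting $x_k=h_k-\theta-J_0m(t_k)$.

\begin{lemma}\label{factor}
On the event that the history is active, $\mathcal C$ holds and $\Omega_N=\Omega$,
\[
\frac{d\tilde\Prob}{d\mathbb Q_\Omega}\le\exp\big(N^{24/25+o(1)}\big).
\]
\end{lemma}

\emph{Proof.} On this event the density of $\mathbb Q_\Omega$ is (\ref{aux}) with $\Nn_\Gamma(x)$ replaced by $\Nn_K(\phi)$, where $\phi_k=x_k-\eta\int\chi_N(t_k,u)\,d\sigma_{i_k}(u)$. By (\ref{exact}),
\begin{equation}
\phi=Ky+r,\qquad\max_k|r_k|\lesssim\gamma .
\label{resid}
\end{equation}
Using $x\cdot\Gamma^{-1}x=y\cdot Ky+\eta\,y\cdot Wy/N$, we find
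\[
2\log\frac{\Nn_\Gamma(x)}{\Nn_K(\phi)}=2y\cdot r+r\cdot K^{-1}r-\frac\eta N\,y\cdot Wy+\log\frac{\det K}{\det\Gamma}.
\]
The first two terms are $\lesssim N\gamma$, by (\ref{l1}) and Lemma \ref{cov}.

Since $W$ is symmetric,
\[
y\cdot Wy=\sum_ky_k\Big(\sum_{l:\,\lfloor t_l\rfloor\ge\lfloor t_k\rfloor}+\sum_{l:\,\lfloor t_l\rfloor>\lfloor t_k\rfloor}\Big)\sigma_{i_l}(\lfloor t_k\rfloor)\,\sigma_{i_k}(\lfloor t_l\rfloor)\,y_l .
\]
Both inner sums are of the type (\ref{causal}). So the third term is at most $2\gamma\sum_k|y_k|\lesssim N\gamma$.

Finally, $W$ is a sum of $|\G|^2$ matrices of rank at most one, one for each value of $(\lfloor t_k\rfloor,\lfloor t_l\rfloor)$. Thus $K^{-1/2}\Gamma K^{-1/2}$ has at most $|\G|^2$ eigenvalues different from one. The spectra of $K$ and $\Gamma$ lie in $[\delta,AL]$, so the last term is $\lesssim|\G|^2\lesssim N^{1/2}$. \done

\subsection{Closure: proof of Theorem \ref{main}}

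Consider the following single-spin observables, for $t,u\in\G$:
\begin{equation}
\sigma(t),\qquad\sigma(t)\sigma(u),\qquad\sigma(t)Y(u),\qquad\sum_{t_a\le t}e_a .
\label{obs}
\end{equation}
We impose one more condition on the data.
\begin{itemize}
\item[(D3)] For every $\Omega\in\mathcal L$ and every observable (\ref{obs}), the $\mathbb Q_\Omega$-mean of its average over sites is within $\eps$ of its value averaged over the data.
\end{itemize}
This too has overwhelming probability. For a site with at most $L$ updates the conditional mean is at most $AL\delta^{-1/2}$ in modulus, because $K\succeq c\delta$. Sites with more updates are absent under (D1), and by (\ref{Y2}) and Cauchy--Schwarz they contribute negligibly to the average over the data. Hoeffding's inequality then bounds each failure probability by $\exp(-cN\eps^2\delta/L^2)=\exp(-N^{43/60-o(1)})$. By (\ref{list}) this can be summed over $\mathcal L$.

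Given the data, the sites are independent under $\mathbb Q_\Omega$. Each observable is bounded either by $L$ or by the modulus of the Gaussian variable $Y(u)$. By (\ref{inverse}), the variances of these Gaussians, summed over sites, are $\lesssim N$. So the $\mathbb Q_\Omega$-probability that some site average deviates from its mean by more than $\eps$ is at most $\exp(-N^{29/30-o(1)})$.

Multiply by the factor in Lemma \ref{factor}, sum over $\mathcal L$, and add (\ref{notC}). Since $\frac{29}{30}>\frac{24}{25}$, we obtain the following. Apart from an event of $\tilde\Prob$-probability at most $\exp(-N^{23/25-o(1)})$, whenever the history is active, $\mathcal C$ holds and every site average of (\ref{obs}) is within $2\eps$ of its mean in the single-spin process with parameters $\Omega_N$ and rule $\tilde p$.

These site averages reproduce $\Omega_N$ itself. For the first two observables this follows from (\ref{Cs}). The third is formed from $K^{-1}\phi=y+K^{-1}r$, so its average differs from $\bar\chi(t,u)$ by $N^{-1}w\cdot K^{-1}r$ for some $w$ with $|w_k|\le1$. This difference is $\lesssim\gamma$, by (\ref{resid}), Lemma \ref{cov} and Cauchy--Schwarz. Property (d) restores the rule $p$ at a cost $A\sqrt\ell$. Property (c) extends the comparison from $\G$ to all times at a cost $A\sqrt\delta$. All these errors are smaller than $\eps$.

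Let $S(t)=N^{-1}\sum_{t_k\le t}e_k$. Call a history \emph{good} if there is a $\chi_N$ for which $\Omega_N=(m_s,C_s,\chi_N)$ is $c$-admissible and
\begin{equation}
\|\F(\Omega_N)-\Omega_N\|_T+\|S-I_{\Omega_N}\|_T\le A\eps .
\label{approx}
\end{equation}
Given the data, this is a property of $(s,e)$ alone. We have shown that the histories which are active but not good have $\tilde\Prob$-probability at most $\exp(-N^{23/25-o(1)})$. Since $\frac{23}{25}>\frac{11}{12}$, Lemmas \ref{active} and \ref{transfer} show that the true history is good with overwhelming probability.

In particular, for every large $N$ there exists a $c$-admissible triple that solves (\ref{closed}) to within $AN^{-1/60}$. By Lemma \ref{stab} these triples form a Cauchy sequence. The limit $\Omega$ is $c$-admissible, and it solves (\ref{closed}) by the continuity of $\F$. Any two admissible solutions are $c$-admissible for a common $c$, so they coincide by the same lemma.

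Applying Lemma \ref{stab} to $\Omega_N$ and $\Omega$ gives the bounds on $m^N$ and $C^N$ in (\ref{rate}), since these differ from $m_s$ and $C_s$ by at most $A\delta$. It also gives $\|S-I_\Omega\|_T\le N^{-\nu_1}$ for some $\nu_1\in(0,\frac1{60})$.

It remains to pass from $S$ to $\langle f\rangle^N_t$. We no longer condition on the data. Given the couplings, $NS(t)$ is a counting process with intensity $N\langle f\rangle^N_t\le N$. By the exponential inequality for such processes, $S(t)$ stays within $\eps$ of $\int_0^t\langle f\rangle^N_v\,dv$ with overwhelming probability. By Mecke's formula, $I_\Omega(t)=\int_0^t\E f(\sigma(v),h(v))\,dv$. The two integrals therefore agree to within $2N^{-\nu_1}$.

Each integrand changes by at most $A(|v-v'|+\delta)^{1/2}$ between times $v$ and $v'$. For the first this follows from (D1) and $\|z\|\le A\sqrt N$. For the second it follows from property (c) and
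\[
\E[\phi(v)-\phi(v')]^2=\E[\sigma(v)-\sigma(v')]^2\le4|v-v'| .
\]
Averaging over a window of length $N^{-\nu_1/2}$ gives (\ref{rate}) for any $\nu<\nu_1/4$. \done

\section{Beyond equipartitioning}

We return to the diffusion equation. From now on $\Omega$ is the solution of (\ref{closed}), and $\mu(t)=\tanh\beta h(t)$. For given $t$, let $t_1,\dots,t_n$ be the updates before $t$. Adjoin $t_{n+1}=t$, and form $y=K^{-1}\phi$ and $Y$ from these $n+1$ times. Define
\begin{equation}
\hat C(t,u)=\E\,\mu(t)\sigma(u)\quad(u\le t),\qquad\hat\chi(t,u)=\E\,\mu(t)Y(u)\quad(u<t),
\end{equation}
so that $\hat C(t,t)=\alpha(t)$, and put
\begin{equation}
V(t)=\sum_{a=1}^{n+1}\hat C(t,t_a)\,y_a+\eta\int_{u<t}\hat\chi(t,u)\,d\sigma(u).
\end{equation}
Equation (\ref{diffusion}) is understood in time-integrated form, tested against the functions $f$ of Theorem \ref{main}.

\begin{theorem}\label{flow}
(i) For all $\beta\in[0,\infty]$ and $\eta\in[-1,1]$, the limiting distribution $D_t$ satisfies (\ref{diffusion}) with
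\begin{equation}
\mathcal A_t(\s,h)=-\E\big[V(t)\,\delta_{\s,\sigma(t)}\,\delta(h-h(t))\big].
\label{Aexact}
\end{equation}
(ii) Let $J_0=\theta=m_0=0$ and $0<\beta<\infty$. There is no interval $(0,t_*)$ on which $D_t$ satisfies (\ref{diffusion}) with a flow term of the form
\begin{equation}
\mathcal A_t(\s,h)=-[\alpha(t)h+\kappa(t)\s]\,D_t(\s,h),
\label{Apara}
\end{equation}
whatever the function $\kappa$.
\end{theorem}

For these parameters, (\ref{Apara}) is the form taken by the replica expression for the flow term of the SK model, equation (32) of \cite{LCS}, at the paramagnetic saddle point, where the replica matrices are diagonal. Part (ii) shows that this solution is not exact at any finite non-zero temperature, however high. It makes no statement about saddle points with non-zero replica overlap.

\emph{Proof of (i).} Write the change of $\sigma$ as a sum over updates. Mecke's formula and property (b) give, for $t>u$ and in integrated form,
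\begin{equation}
\partial_tm=\E\mu-m,\qquad\partial_tC=\hat C-C,\qquad\partial_t\chi=\hat\chi-\chi .
\label{odes}
\end{equation}
The right sides are bounded. For $\hat\chi$ this holds because $g(u)$ is at least the time from the preceding update (or from $t_0$) to $u$, so that $\E\,g(u)^{-1/2}\le A$.

Fix the update times, and write the conditional mean of $f(\sigma(t),h(t))$ as an $(n+1)$-dimensional Gaussian integral, as in (\ref{rep}). Since $C(t,t)=1$, between updates it depends on $t$ only through $\bar h_{n+1}$ and the entries $C(t,t_a)$, $a\le n$. Differentiate, use $-\partial_a\Nn_K=y_a\Nn_K$, and integrate by parts once in $h_{n+1}$. The derivative is the conditional mean of $f'(\sigma(t),h(t))$ times
\begin{equation}
J_0\,\partial_tm+\eta\int_{u<t}\partial_t\chi(t,u)\,d\sigma(u)+\sum_{a\le n}\partial_tC(t,t_a)\,y_a .
\label{drift}
\end{equation}
It is bounded by a constant times $\sum_{a\le n+1}(1+g_a^{-1/2})$, which is integrable over $t$ and the update times.

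By (\ref{odes}) and the identity $\sum_{a\le n+1}C(t,t_a)y_a=\phi(t)$, expression (\ref{drift}) equals
\[
\theta+J_0\E\mu(t)-h(t)+V(t)+[1-\alpha(t)]\,y_{n+1}.
\]
A further integration by parts gives $\E f'y_{n+1}=\E f''$. At an update the field does not jump, since $\chi$ is continuous and $\chi(t,t)=0$. Adding the jumps of the spin by Mecke's formula, we obtain
\[
\frac d{dt}\E f=\E\Big[\sum_\s p(\s h)f(\s,h)-f\Big]+\E\big[f'\,(\theta+J_0\E\mu-h+V)\big]+(1-\alpha)\,\E f'' .
\]
This is (\ref{diffusion}) with (\ref{Aexact}). \done

\emph{Proof of (ii).} Suppose that (\ref{Apara}) also gave a valid equation. Subtract the two equations, and test against $f=\s\lambda^{-1}\sin\lambda h$ with $\lambda>0$ rational. With $k(h)=\cos\lambda h$, this gives for almost every small $t$ and all such $\lambda$
\begin{equation}
\E\big[\sigma(t)k(h(t))\,(V(t)-\alpha(t)h(t))\big]=\kappa(t)\,\E\,k(h(t)).
\label{test}
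\end{equation}
Put $C^\circ=\hat C-\alpha(t)C$ and $\chi^\circ=\hat\chi-\alpha(t)\chi$. Since $C^\circ(t,t)=0$,
\[
V-\alpha h=\sum_{a\le n}C^\circ(t,t_a)\,y_a+\eta\int_{u<t}\chi^\circ(t,u)\,d\sigma(u).
\]

We expand for $t\to0$ at fixed $\beta$. In the mean of $y_a$, $a\le n$, times a bounded function of the spin path and $h(t)$, integration by parts in (\ref{rep}) replaces $y_a$ by the bounded variable $\beta[s_a-\mu(t_a)]$. Hence $\chi=O(t)$. Also $C=1+O(t)$. With no update $h(t)=\phi(t)+O(t)$, and $\phi$ is independent of $\sigma(0)$, so $\alpha=O(t)$.

Two or more updates have probability $O(t^2)$. Given a single update, $h(t_1)$ and $h(t)$ both tend in mean square, uniformly in $t_1$, to the standard Gaussian $\xi=\phi(0)$. Write $\tau(h)=\tanh\beta h$ and $\omega=\E\,\tau(\xi)^2>0$. Then, uniformly in $u<t$,
\begin{align*}
C^\circ(t,u)&=-\E\,\mu(t)[\sigma(t)-\sigma(u)]+O(t^2)=-\omega\,(t-u)+o(t),\\
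\chi^\circ(t,u)-\chi^\circ(t,0)&=-\beta\,\E\,\mu(t)\sum_{t_a\le u}[s_a-\mu(t_a)]+O(t^2)=o(t).
\end{align*}
The last step uses the fact that, in the limit, $s_1$ has conditional mean $\tau(\xi)$. For the same reason $\beta s_1[s_1-\tau(\xi)]$ has conditional mean $\tau'(\xi)$. The left side of (\ref{test}) is therefore
\[
\eta\,\chi^\circ(t,0)\,\E\,k(h(t))-\tfrac12\,\omega t^2\,\E[k(\xi)\tau'(\xi)]+o(t^2).
\]

Now $\E\,k(h(t))\to e^{-\lambda^2/2}\ne0$, and $\kappa(t)-\eta\chi^\circ(t,0)$ does not depend on $\lambda$. So (\ref{test}) forces $\E[\tau'(\xi)\cos\lambda\xi]$ to be a constant multiple of $e^{-\lambda^2/2}$. Since $\tau'$ is even, uniqueness of Fourier transforms makes $\tau'$ constant. This is false. \done

\section{Generalizations}

Theorem \ref{main} extends to the binding energy plotted in \cite{SCL}. The quantities $N^{-1}\sum_ih_i^2$ and $\E\,h(t)^2$ are bounded, the first with overwhelming probability. Truncating $f=\s h$ therefore shows that $N^{-1}\sum_i\sigma_i(t)h_i(t)$ converges almost surely to $\E\,\sigma(t)h(t)$, uniformly on $[0,T]$.

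The limits $N\to\infty$ and $\beta\to\infty$ may also be interchanged. By property (d), the solution at inverse temperature $\beta$ solves the zero-temperature equations to within $A\beta^{-1/2}$. By Lemma \ref{stab} it converges to the zero-temperature solution as a power of $1/\beta$.

Other extensions would need new arguments. The Hopfield model, also considered in \cite{SCL}, has dependent couplings, to which Lemma \ref{transfer} does not apply. The systematic scan of \cite{DGPZ} leaves no site untouched, whereas Lemmas \ref{active} and \ref{cov} rely on such sites. The exponent $\nu$ obtained here is small and decreases rapidly with $T$. We do not expect it to be optimal, and nothing is claimed about times that grow with $N$.

\section{Conclusion}

On finite time intervals, the random sequential dynamics of a range-free Ising spin glass is self-averaging and is governed by the closed equations (\ref{closed}). This holds at all temperatures including zero, with or without detailed balance, and for any sub-Gaussian couplings. The diffusion equation of \cite{SCL} is exact when its flow term is taken to be (\ref{Aexact}). That term retains a memory of earlier updates, whose effect on it appears at order $t^2$ and is missed by the paramagnetic replica solution.

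\end{document}
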